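\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}} }

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{On the annihilator of the Newton polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\parag{Abstract} Let $N_{m}$ be the $m$-th power sum of $k$ variables, written as a polynomial in their elementary symmetric functions $\sigma_{1}, \dots, \sigma_{k}$. D. Barlet proved that the differential operators in $\sigma$ which kill all the $N_{m}$ form the left ideal generated by an explicit finite family of operators of order two. We give a short self-contained proof, valid for polynomial and for holomorphic coefficients. Modulo this family, every operator is a combination of $1$ and of the monomials $\partial_{k}^{r}\partial_{h}$, and these act on the $N_{m}$ through a triangular matrix with non zero constants on the diagonal. As a corollary, an operator of order at most $d$ is in the ideal as soon as it kills $N_{0}, \dots, N_{kd}$.

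\tableofcontents

\section{Introduction}

Let $\sigma_{1}, \dots, \sigma_{k}$ be the elementary symmetric functions of $x_{1}, \dots, x_{k}$. For an entire function $f$ on $\C$, the sum $T(f) := \sum_{j} f(x_{j})$ is an entire function of $\sigma$, called a trace function. The traces of the monomials $z^{m}$ are the Newton polynomials $N_{m}$. The main result of [B.22], its theorem 5.1.1, says that a differential operator in $\sigma$ which kills all the $N_{m}$ lies in the left ideal generated by the second order operators $(@)$ recalled below. Our purpose is to give an elementary proof of this theorem.

The proof in [B.22] is an induction on the order which needs two facts about symbols. The first is that the symbols of the operators $(@)$ generate the reduced ideal of an irreducible subvariety $Z$ of the cotangent bundle (propositions 4.2.2 and 4.2.6 there). The second is that the symbol of any operator killing the $N_{m}$ vanishes on $Z$ (proposition 4.2.8); it is obtained from a symmetric function theorem for differential operators and from Hermite interpolation. The local version in [B.24] rests on the same two facts. The shortest earlier argument known to us is the one given in section 2.2 of [B.26] for a one parameter deformation of the system. It gets the second fact quickly from the conormal bundles of a family of hyperplanes, but it still has to quote the first.

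We use neither fact, and no symbols. To each integer $n \geq 0$ we attach one monomial $B_{n}$ in the derivations. Differentiating a logarithm shows that $B_{n}$ kills $N_{0}, \dots, N_{n-1}$ and sends $N_{n}$ to a non zero constant (proposition \ref{triangular}). A one-line identity shows that the $B_{n}$ span all operators modulo $(@)$ (lemma \ref{span}). The theorem follows at once.

Several ingredients are due to Barlet. The logarithm is used in section 4.1 of [B.22], inside a contour integral, to find the system $(@)$, and it appears as a generating function in [B.26]. Our way of writing $(@)$ as a single family is his presentation by the minors of a matrix in [B.26], and our descending induction has a counterpart for symbols in lemma 4.2.3 of [B.22]. Above all, section 2.2 of [B.24] shows that the $B_{n}$ form a basis of the quotient by $(@)$, and applies the triangular argument to operators of order one. There the spanning property is derived from a study of the cone over the rational normal curve, and the independence in higher order from the irreducibility of $Z$. What we add is a direct proof of the spanning property, and the observation that triangularity holds in every order. These two points are enough to prove the theorem without $Z$.

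The whole proof is contained in sections 2 and 3. Section 4, which is not needed for it, gives an effective form of the theorem and recovers two related results of Barlet in the same way.

\section{The second order system}

\subsection{The operators}

\parag{Notations}
\begin{itemize}
\item We fix $k \geq 2$. The space $N := \C^{k}$ has coordinates $\sigma_{1}, \dots, \sigma_{k}$, and we put $\partial_{h} := \partial/\partial\sigma_{h}$ and $E := \sum_{h=1}^{k} \sigma_{h}\partial_{h}$.
\item For $m \geq 0$, $N_{m} \in \C[\sigma]$ is the polynomial equal to $\sum_{j=1}^{k} x_{j}^{m}$. In particular $N_{0} = k$.
\item $R$ is any one of the following rings: $\C[\sigma]$, the ring $\mathcal{O}(U)$ of holomorphic functions on a connected open set $U \subset N$, or the ring of holomorphic germs at a point of $N$.
\item $D$ is the ring of finite sums $\sum_{\alpha} a_{\alpha}\partial^{\alpha}$ with $a_{\alpha} \in R$. We write $PQ$ for the product in $D$ and $P[F]$ for the action of $P$ on a function $F$.
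\end{itemize}

For $R = \C[\sigma]$ the ring $D$ is the Weyl algebra. For $R = \mathcal{O}(U)$ it is $\Gamma(U, D_{N})$, where $D_{N}$ is the sheaf of holomorphic differential operators: by analytic continuation, a section of $D_{N}$ on a connected open set has bounded order.

Let $J$ be the left ideal of $D$ generated by Barlet's operators
\begin{equation*}
\begin{aligned}
& A_{p,q} := \partial_{p}\partial_{q} - \partial_{p+1}\partial_{q-1}, && p \in [1, k-1], \ q \in [2, k], \\
& \mathcal{T}^{m} := \partial_{1}\partial_{m-1} + E\partial_{m} + \partial_{m}, && m \in [2, k].
\end{aligned}
\tag{@}
\end{equation*}
(The differences $\partial_{p}\partial_{q} - \partial_{p+i}\partial_{q-i}$, also listed in [B.22], are telescoping sums of the $\pm A_{p,q}$, so they do not change $J$.)

Put $\partial_{0} := -E$. This operator of order one does not commute with $\partial_{1}, \dots, \partial_{k}$, and it will only occur as the last factor on the right of a product. Since $E\partial_{m} + \partial_{m} = \partial_{m}E$, we have $\mathcal{T}^{p+1} = \partial_{p}\partial_{1} - \partial_{p+1}\partial_{0}$. So the system $(@)$ is the single family
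\begin{equation}\label{family}
A_{p,q} = \partial_{p}\partial_{q} - \partial_{p+1}\partial_{q-1}, \qquad p \in [1, k-1], \ q \in [1, k].
\end{equation}

Every integer $n \geq 1$ can be written in exactly one way as $n = rk + h$ with $r \geq 0$ and $h \in [1, k]$. We define
$$ B_{0} := 1 \qquad {\rm and} \qquad B_{rk+h} := \partial_{k}^{r}\partial_{h}. $$

\subsection{Their action on the Newton polynomials}

\begin{prop}\label{triangular}
\begin{enumerate}[i)]
\item Every element of $J$ kills every $N_{m}$.
\item We have $B_{n}[N_{m}] = 0$ for $m < n$, and $B_{n}[N_{n}]$ is a non zero constant.
\end{enumerate}
\end{prop}

\parag{Proof} The constant $N_{0} = k$ is killed by $\partial_{0}, \dots, \partial_{k}$, hence by the $A_{p,q}$ and by the $B_{n}$ with $n \geq 1$, while $B_{0}[N_{0}] = k$. To treat the other $N_{m}$, consider in $\C[\sigma][[t]]$
$$ e := 1 + \sum_{h=1}^{k} \sigma_{h}t^{h} = \prod_{j=1}^{k} (1 + x_{j}t) \qquad {\rm and} \qquad L := \log e = \sum_{m \geq 1} \frac{(-1)^{m-1}}{m} N_{m}t^{m}, $$
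and let operators act on each coefficient. We have $\partial_{q}[L] = t^{q}/e$ for $q \in [1, k]$, and so $\partial_{0}[L] = -(e-1)/e = 1/e - 1$. Therefore
$$ \partial_{p}\partial_{q}[L] = -t^{p+q}/e^{2} \qquad \forall p \in [1, k], \ \forall q \in [0, k]. $$
The right hand side depends only on $p+q$, so each operator in (\ref{family}) kills $L$. This proves $i)$.

For $n = rk + h \geq 1$, applying $\partial_{k}^{r}$ to $t^{h}/e$ gives
\begin{equation}\label{BL}
B_{n}[L] = (-1)^{r}\, r!\ t^{n}/e^{r+1}.
\end{equation}
As $e$ has constant term $1$, this series begins with $(-1)^{r} r!\, t^{n}$. This proves $ii)$.$\hfill \blacksquare$

\section{The annihilator}

\subsection{The main theorem}

\begin{thm}[Barlet]\label{main}
An operator $P \in D$ kills $N_{m}$ for all $m \geq 0$ if and only if it belongs to $J$.
\end{thm}

The case $R = \mathcal{O}(N)$ gives the theorem 5.1.1 of [B.22]. The case $R = \C[\sigma]$ is its form in the Weyl algebra, and the case of germs is the local form in [B.24]. We need one lemma.

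\begin{lemma}\label{span}
We have $D = J + \sum_{n \geq 0} R\,B_{n}$.
\end{lemma}

\parag{Proof} Call $V$ the right hand side. It is a left $R$-module, and it contains every operator of order at most one, because $B_{0}, \dots, B_{k}$ are $1, \partial_{1}, \dots, \partial_{k}$. As $1 \in V$, it suffices to show that $\partial_{p}V \subset V$ for all $p \in [1, k]$. Since $J$ is a left ideal and $\partial_{p}\,aB_{n} = a\,\partial_{p}B_{n} + \partial_{p}[a]\,B_{n}$ for $a \in R$, this inclusion holds as soon as $\partial_{p}B_{n} \in V$ for all $n \geq 1$.

We use a descending induction on $p$. For $p = k$ we have $\partial_{k}B_{n} = B_{n+k}$. For $p < k$ and $n = rk + h$, the definition (\ref{family}) gives
\begin{equation}\label{shift}
\partial_{p}B_{n} = \partial_{k}^{r}\partial_{p}\partial_{h} = \partial_{k}^{r}A_{p,h} + \partial_{k}^{r}\partial_{p+1}\partial_{h-1}.
\end{equation}
The first term on the right is in $J$. The second is in $V$, because $\partial_{h-1}$ has order one (also for $h = 1$), so lies in $V$, and $V$ is already known to be stable under left multiplication by $\partial_{p+1}$ and by $\partial_{k}$.$\hfill \blacksquare$

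\parag{Proof of the theorem} The condition is sufficient by proposition \ref{triangular} $i)$. Conversely, let $P$ kill all the $N_{m}$. By the lemma, $P = Q + \sum_{n} a_{n}B_{n}$ with $Q \in J$ and finitely many non zero $a_{n} \in R$. Suppose that some $a_{n}$ is non zero, and take the smallest such $n$. Then proposition \ref{triangular} gives
$$ 0 = P[N_{n}] = a_{n}\,B_{n}[N_{n}], $$
where $B_{n}[N_{n}]$ is a non zero constant, which is absurd. So $P = Q$ is in $J$.$\hfill \blacksquare$

\parag{Remark} For $f = \sum c_{m}z^{m}$ entire, the series $T(f) = \sum c_{m}N_{m}$ converges uniformly on compact sets and can be differentiated term by term. So $J$ is also the annihilator of all trace functions.

\section{Some complements}

\subsection{An effective form}

Let $D(d)$ be the set of operators of order at most $d$, with $D(d) = \{0\}$ for $d < 0$.

\begin{cor}\label{effective}
If $P \in D(d)$ kills $N_{0}, \dots, N_{kd}$, then $P = \sum_{p,q} Q_{p,q}A_{p,q}$, where the sum runs over the family (\ref{family}) and each $Q_{p,q}$ is in $D(d-2)$.
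\end{cor}

\parag{Proof} Put $V_{d} := \sum_{p,q} D(d-2)A_{p,q} + \sum_{n \leq kd} R\,B_{n}$, so that $V_{0} = R$ and $V_{1} = D(1)$. The descending induction of lemma \ref{span} shows that $\partial_{p}V_{d} \subset V_{d+1}$ for all $d \geq 0$. Indeed, for $1 \leq n \leq kd$ we have $r \leq d-1$ in (\ref{shift}); so the first term is in $D(d-1)A_{p,h}$, and the second is in $\partial_{k}^{r}\partial_{p+1}V_{1} \subset V_{r+2} \subset V_{d+1}$. Hence $D(d) \subset V_{d}$. Only indices $n \leq kd$ now occur in the proof of theorem \ref{main}, so that proof uses only $N_{0}, \dots, N_{kd}$.$\hfill \blacksquare$

\parag{Remark} The bound $kd$ is optimal, since $B_{kd} = \partial_{k}^{d}$ kills $N_{0}, \dots, N_{kd-1}$ but not $N_{kd}$.

\subsection{Entire solutions}

The following characterization is also due to Barlet; see [B.22] and theorem 2.1.1 of [B.20].

\begin{cor}
An entire function $F$ on $N$ which is killed by the operators $(@)$ is a trace function.
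\end{cor}

\parag{Proof} At $\sigma = 0$ we have $e = 1$ and $L = 0$. With (\ref{BL}), this shows that the number $B_{n}[N_{m}](0)$ is non zero exactly when $m = n$. Put $c_{m} := B_{m}[F](0)/B_{m}[N_{m}](0)$. As $N_{m}$ vanishes at the origin to order at least $m/k$, the difference $G := F - \sum_{m} c_{m}N_{m}$ is a well defined formal power series in $\sigma$. It is killed by $(@)$, and $B_{n}[G](0) = 0$ for all $n$. By lemma \ref{span} for $R = \C[\sigma]$, every derivative of $G$ vanishes at $0$, so $G = 0$.

Since $N_{m}(z, 0, \dots, 0) = z^{m}$ for $m \geq 1$, the series $f(z) := \sum_{m} c_{m}z^{m}$ differs by a constant from the Taylor series of $F(z, 0, \dots, 0)$. So $f$ is entire, and $F = T(f)$.$\hfill \blacksquare$

\subsection{Trace forms and the $\mu$-trace system}

For $\mu \in \C$, let $J_{\mu}$ be the left ideal generated by the family (\ref{family}) when $\partial_{0}$ is replaced by $-E - \mu$. This is the deformation studied in [B.26], where the next statement is obtained by means of $Z$.

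\begin{prop}
If $\mu \notin \{0, -1, -2, \dots\}$, then $J_{\mu}$ is the annihilator in $D$ of the coefficients of the series $e^{-\mu} \in \C[\sigma][[t]]$.
\end{prop}

\parag{Proof} The proof of lemma \ref{span} uses only that $\partial_{0}$ has order one, so it applies to $J_{\mu}$. With the new $\partial_{0}$ we have $\partial_{q}[e^{-\mu}] = -\mu\, t^{q}e^{-\mu-1}$ for all $q \in [0, k]$. So, for $p \geq 1$, the series $\partial_{p}\partial_{q}[e^{-\mu}]$ depends only on $p+q$, and $J_{\mu}$ kills $e^{-\mu}$. For $n = rk + h \geq 1$ we find
$$ B_{n}[e^{-\mu}] = (-1)^{r+1}\mu(\mu+1)\cdots(\mu+r)\ t^{n}e^{-\mu-r-1}. $$
Thus for every $n \geq 0$ the series $B_{n}[e^{-\mu}]$ begins with a non zero constant times $t^{n}$. We conclude as in theorem \ref{main}, with the coefficient of $t^{n}$ in $e^{-\mu}$ in place of $N_{n}$.$\hfill \blacksquare$

\parag{Remark} By partial fractions, the coefficient of $(-t)^{m}$ in $1/e$ is the derived Newton polynomial $DN_{m} = \sum_{j} x_{j}^{m+k-1}/\prod_{i \neq j}(x_{j} - x_{i})$. So the case $\mu = 1$ gives the annihilator of the trace forms, found in section 5.2 of [B.22].

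\section{References}

Numbers of sections and statements refer to the arXiv versions.

\begin{itemize}
\item {[B.20]} Barlet, D. {\it Note on Lisbon integrals and their associated $D$-modules}, arXiv:2008.09366 (2020).
\item {[B.22]} Barlet, D. {\it On symmetric partial differential operators}, Math. Z. 302 (2022), 1627--1655; arXiv:1911.09347.
\item {[B.24]} Barlet, D. {\it On partial differential operators which annihilate the roots of the universal equation of degree $k$}, Arnold Math. J., doi:10.1007/s40598-023-00229-2; arXiv:2101.01895.
\item {[B.26]} Barlet, D. {\it The $\mu$-Trace System}, arXiv:2605.31019 (2026).
\end{itemize}

\end{document}
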